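\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\title{Longest oriented cycles in sparse random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\begin{document}
\maketitle

\begin{abstract}
A cycle of length $m$ has $2^m$ orientations, but in the sparse random digraph $\cD(n,c/n)$ sharp estimates for long cycles have been available only for the consistently directed one, and only for large $c$. We solve the problem for almost all orientations and every $c>1$. We give an explicit function $f(c)$ such that w.h.p.\ $\cD(n,c/n)$ contains almost every orientation of a cycle of length $(f(c)-\epsilon)n$, while no orientation of a cycle of length $(f(c)+\epsilon)n$ is likely to appear. Near the critical point $f(1+\epsilon)\sim 2\epsilon/3$, although directed cycles there have only $O(\epsilon^2)n$ vertices. Once $c$ exceeds an absolute constant, $f(c)n$ is asymptotically the length of a longest cycle in the underlying undirected graph, so a typical orientation can be imposed at no cost.
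\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns long cycles with a prescribed orientation in random digraphs. As usual, $\cG(n,p)$ is the random graph on $[n]$ in which each pair is an edge independently with probability $p$, and $\cD(n,p)$ is the random digraph in which the same holds for each ordered pair. For a word $\sigma\in\{+,-\}^m$, let $C_\sigma$ be the cycle on $\mathbb Z_m$ whose $i$th edge points from $i$ to $i+1$ if $\sigma_i=+$, and from $i+1$ to $i$ otherwise. We ask how large $m$ can be if $\cD(n,c/n)$ is to contain $C_\sigma$.

The undirected problem goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, who found paths of linear length in $\cG(n,c/n)$ w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.}\ for every $c>1$. Frieze~\cite{Frieze} showed that a longest cycle misses $(1+o_c(1))ce^{-c}n$ vertices, where $o_c(1)\to0$ as $c\to\infty$. Anastos and Frieze~\cite{AF1} proved that its length divided by $n$ has a limit when $c$ is large, and Bai, Wu and Yan~\cite{BWY} recently did so for all $c$. For directed cycles in $\cD(n,c/n)$, Krivelevich, Lubetzky and Sudakov~\cite{KLS} showed that the number of missed vertices is $(2+o_c(1))e^{-c}n$, and Anastos and Frieze~\cite{AF2} obtained a scaling limit for large $c$. The first of these two papers asks for accurate estimates at smaller $c$, down to the threshold.

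Other orientations are well understood for spanning cycles, where $np$ has order $\log n$. Following work of Ferber and Long~\cite{FL} and of Frieze, P\'erez-Gim\'enez and Pra{\l}at~\cite{FPP}, Montgomery~\cite{Mont} determined the sharp threshold for every orientation. For constant $c$ much less was known. McDiarmid's coupling~\cite{McD} shows that $C_\sigma$ is at least as likely to appear in $\cD(n,p)$ as an $m$-cycle is in $\cG(n,p)$. For $c=1+\epsilon$ this gives lengths of order $\epsilon^2n$, whereas the first moment only excludes lengths beyond order $\epsilon n$.

We determine the asymptotic answer for almost all orientations, throughout the range $c>1$. Fix $d,u>0$ and $0<\eta\le1$. Let $y,y_1,y_2,\ldots$ be i.i.d.\ nonnegative random variables, let $k$ be an independent Poisson$(d)$ variable, and put $e_1=\sum_{i\le k}y_i$ and $e_2=\sum_{i<j\le k}y_iy_j$. We will see that exactly one law for $y$ satisfies
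\begin{equation}\label{eq-rde}
y\ \overset{d}{=}\ \frac{u(\eta+e_1)}{1+\eta e_1+e_2}\,.
\end{equation}
With this law, define
\begin{equation}\label{eq-f}
\Phi_d(u,\eta)=\E\log(1+\eta e_1+e_2)-\frac d2\,\E\log\Big(1+\frac{y_1y_2}{u}\Big)\,,\qquad
f(c)=\inf_{\substack{u>1/2\\0<\eta\le1}}\frac{\Phi_{2c}(u,\eta)}{\log(2u)}\,.
\end{equation}

\begin{maintheorem}\label{thm-1}
Let $D\sim\cD(n,c/n)$ for fixed $c>1$, and let $m=(\alpha+o(1))n$ for fixed $\alpha>0$.
\begin{enumerate}
\item[(i)] If $\alpha<f(c)$, then w.h.p.\ $D$ contains $C_\sigma$ for all but $o(2^m)$ words $\sigma\in\{+,-\}^m$.
\item[(ii)] If $\alpha>f(c)$, then $\P(D\text{ contains }C_\sigma)\to0$ uniformly over all $\sigma\in\{+,-\}^m$.
\end{enumerate}
\end{maintheorem}

Thus no orientation is easier to find than a typical one. The next theorem describes both ends of the range.

\begin{maintheorem}\label{thm-2}
\begin{enumerate}
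\item[(i)] As $\epsilon\downarrow0$ we have $f(1+\epsilon)=\frac23\epsilon+O(\epsilon^2)$.
\item[(ii)] For all $c$ above an absolute constant, w.h.p.\ a longest cycle in the underlying graph of $\cD(n,c/n)$ has length $(f(c)+o(1))n$. In particular, $1-f(c)=(2+o_c(1))ce^{-2c}$.
\end{enumerate}
\end{maintheorem}

For $c=1+\epsilon$ the largest strong component has about $4\epsilon^2n$ vertices~\cite{Karp}, so a typical orientation outdoes the directed one by a factor of order at least $1/\epsilon$. For large $c$ it misses about $2ce^{-2c}n$ vertices rather than $2e^{-c}n$. Theorem~\ref{thm-1} can also be viewed as a finite, mean-field counterpart of the percolation of words of Benjamini and Kesten~\cite{BK}.

We now outline the proof. The underlying graph $G$ of $D$ has average degree $2c$, and a given $m$-cycle of $G$ carries a given orientation with probability about $2^{-m}$. The formula for $f(c)$ locates the length at which the typical number of $m$-cycles in $G$ falls below $2^m$. This number is much smaller than its expectation. We compute it through a partition function for subgraphs of maximum degree two, with weight $u$ per edge and weight $\eta$ per end of a path. For $\eta=0$, equation~\eqref{eq-rde} and the expression for $\Phi_d$ were derived non-rigorously by Marinari and Semerjian~\cite{MS}. A penalty on ends, and the need for an estimate uniform in that penalty, also appear in~\cite{BWY}, for the maximum rather than the count.

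Most of the work goes into showing that this counting obstruction is the only one. The usual patching of a factor into one cycle is unavailable, because the word fixes the place and length of every piece. Nor can the cycle be completed inside a small reservoir chosen in advance, because small subgraphs are too sparse to contain typical long words.

The argument has three stages: spreading, weaving and repairing. The first turns the count into a random long path of $G$ that contains any prescribed long subpaths with probability below $2^{-1}$ per edge (Theorem~\ref{thm-spread}). The second cuts this path into pieces of length about $(\log n)^{0.9}$, arranges them at random so as to read $\sigma$, and joins them by sprinkled arcs. A second moment argument shows that for some outcome very few of the joining arcs are missing (Theorem~\ref{thm-weave}). The third removes these defects (Theorem~\ref{thm-repair}). Its main idea is to use many reservoirs instead of one. Weaving succeeds outside almost every small random reservoir, so a large family of reservoirs leaves the defects in the same places. This family is rich enough for the spread method of~\cite{ALWZ,FKNP,PP}, which selects a reservoir and the repair together.

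Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:concl} lists some open problems.

\section{Proof of main results}\label{sec:proof}

\subsection{Spreading, weaving and repairing}

A path is a sequence of vertices, and $P\subset\Lambda$ means that $P$ is an interval of the sequence $\Lambda$. In an oriented graph, a path \emph{reads} the word recording which of its edges point forward. We write $\vec G$ for a uniformly random orientation of $G$. A \emph{near-copy} of $C_\sigma$ in a digraph $H$ on $[n]$ is any injection $\mathbb Z_m\to[n]$. Its \emph{defects} are the arcs of $C_\sigma$ whose images are missing from $H$.

Sprinkled arcs are handled through the set $\Omega$ of \emph{connectors} $(x,y,\pm)$, where $x\ne y$. We call $x$ the tail and $y$ the head. The connector stands for the arc $xy$ if its sign is $+$, and for $yx$ otherwise. Each arc is represented twice, so the arcs given by a $p$-random subset of $\Omega$ can be coupled to lie in $\cD(n,2p)$.

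For a graph $G$ let
\[Z_G(u,\eta)=\sum_F u^{|F|}\eta^{v_1(F)}\,,\]
where $F$ ranges over edge sets of maximum degree at most $2$, and $v_1(F)$ counts vertices of degree $1$.

\begin{theorem}\label{thm-count}
If $G\sim\cG(n,d/n)$, then $n^{-1}\log Z_G(u,\eta)\to\Phi_d(u,\eta)$ in probability.
\end{theorem}

Call a random path $\Lambda$ \emph{$(\delta,K_0)$-spread} if all vertex-disjoint paths $P_1,\ldots,P_t$, each with at least $K_0$ edges, satisfy
\begin{equation}\label{eq-spread}
\P(P_1,\ldots,P_t\subset\Lambda)\le(2+\delta)^{-\sum_i e(P_i)}\,.
\end{equation}

\begin{theorem}\label{thm-spread}
Let $c>1$ and $0<\alpha<f(c)$. There are constants $2<d_0<d_1<2c$ and $\delta,K_0>0$ with the following property. Let $G_0\sim\cG(n,d_0/n)$, let $R$ be a random set of size $o(n)$ w.h.p., and let $G_1\sim\cG(n,(d_1-d_0)/n)$ be independent of $(G_0,R)$. Then w.h.p.\ there is a $(\delta,K_0)$-spread distribution on paths with at least $\alpha n$ vertices in $(G_0\cup G_1)-R$.
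\end{theorem}

\begin{theorem}\label{thm-weave}
Fix $\alpha'>\alpha>0$ and $\delta,K_0,\epsilon>0$, and let $m=(\alpha+o(1))n$. Let $G$ be a graph on $[n]$ with at most $\sqrt n$ vertices on cycles of length at most $2(\log n)^{0.9}$. Suppose that $G-R$ has a $(\delta,K_0)$-spread distribution on paths with at least $\alpha'n$ vertices. Let $\vec G$, a uniform word $\sigma\in\{+,-\}^m$ and $D_1\sim\cD(n,\epsilon/n)$ be independent. Then w.h.p.\ $\vec G\cup D_1$ has a near-copy of $C_\sigma$ that avoids $R$ and has at most $n/(\log n)^{1.3}$ defects.
\end{theorem}

Let $B_r(Y)$ denote the set of vertices within distance $r$ of $Y$ in $G_0$.

\begin{theorem}\label{thm-repair}
Fix $d_0>2$ and $\epsilon>0$, and let $m=\Theta(n)$. Let $r\to\infty$ with $r=O(\log\log n)$, and put
\[s=d_0^{3r}\,,\qquad w=\lfloor (d_0/2)^r/r\rfloor\,.\]
For $G_0\sim\cG(n,d_0/n)$, w.h.p.\ $\vec G_0$ has the following property. Let $H\supset\vec G_0$ be a digraph on $[n]$, let $\sigma\in\{+,-\}^m$, and let $R'$ satisfy $|B_r(R')|=o(n)$. Let $Y$ be an $s^{-2}$-random subset of $[n]$. Suppose that with probability at least $\frac12$, $H$ has a near-copy of $C_\sigma$ that avoids $R'\cup B_r(Y)$ and has at most $n/(s^3\log n)$ defects. Then w.h.p.\ $H\cup\cD(n,\epsilon/n)$ has a near-copy that avoids $R'$ and has at most $n2^{-\sqrt w}$ defects.
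\end{theorem}

These four theorems are proved in Sections~\ref{sec:count}--\ref{sec:repair}. Together they give the main result.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-1}}}]
For (ii), choose $u>1/2$, $\eta$ and $\delta>0$ so that $\Phi=\Phi_{2c}(u,\eta)$ satisfies $\Phi+2\delta<\alpha\log(2u)$. Put $p=c/n$. The underlying graph $G$ of $D$ has edge probability $2p-p^2\le2c/n$, so w.h.p.\ $Z_G(u,\eta)\le e^{(\Phi+\delta)n}$. On this event $G$ has at most $u^{-m}e^{(\Phi+\delta)n}$ cycles of length $m$. Given $G$, each of the $2m$ traversals of such a cycle is a copy of $C_\sigma$ with probability $(2-p)^{-m}$. The conditional expected number of copies is therefore at most $e^{-\delta n+o(n)}$.

For (i), by Markov's inequality it suffices to find $C_\sigma$ w.h.p.\ when $\sigma$ is uniformly random. Apply Theorem~\ref{thm-spread} with some $\alpha'\in(\alpha,f(c))$, and let $G=G_0\cup G_1$ and $\epsilon=(2c-d_1)/10$. We can couple $D$ to contain $\vec G$ and three further independent digraphs $D_1,D_2,D_3\sim\cD(n,\epsilon/n)$. Let
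\[r_1=\Big\lfloor\frac{\log\log n}{30\log d_0}\Big\rfloor\,,\qquad r_2=\Big\lceil\frac{3\log\log n}{\log(d_0/2)}\Big\rceil\,,\]
and let $s_i,w_i$ be the corresponding parameters of Theorem~\ref{thm-repair}. For large $n$,
\[\frac n{(\log n)^{1.3}}\le\frac n{s_1^3\log n}\,,\qquad n2^{-\sqrt{w_1}}\le\frac n{s_2^3\log n}\,,\qquad n2^{-\sqrt{w_2}}<1\,.\]
Let $Y_1,Y_2$ be random subsets of $[n]$ of densities $s_1^{-2},s_2^{-2}$, independent of each other and of everything else. Note that $\E|B_{2r_i}(Y_i)|=o(n)$. Put $R=B_{r_1}(Y_1)\cup B_{r_2}(Y_2)$.

The expected number of vertices of $G$ on cycles of length at most $2(\log n)^{0.9}$ is $n^{o(1)}$. Hence Theorems~\ref{thm-spread} and~\ref{thm-weave} show that w.h.p.\ $\vec G\cup D_1$ has a near-copy avoiding $R$ with at most $n/(\log n)^{1.3}$ defects. For almost all values of the other variables, this has conditional probability at least $\frac12$ over $Y_1$. Theorem~\ref{thm-repair} with $R'=B_{r_2}(Y_2)$ then gives w.h.p.\ a near-copy in $\vec G\cup D_1\cup D_2$ that avoids $B_{r_2}(Y_2)$ and has at most $n/(s_2^3\log n)$ defects. A second application, with $Y_2$, $D_3$ and $R'=\emptyset$, leaves no defects.
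\end{proof}

\subsection{Counting subgraphs of maximum degree two}\label{sec:count}

In this subsection write $Q=\eta+e_1$, $P=1+\eta e_1+e_2$ and $g(y_1,\ldots,y_k)=uQ/P\in(0,u/\eta]$.

\begin{lemma}\label{lem-tree}
In a Poisson$(d)$ Galton--Watson tree, give the vertices at depth $r$ arbitrary values in $[0,u/\eta]$, and give every earlier vertex the value of $g$ at the values of its children. Almost surely the value at the root converges as $r\to\infty$, uniformly in the values at depth $r$ and locally uniformly in $u$. Consequently the law of the limit is the unique solution of~\eqref{eq-rde}, and it depends continuously on $u$.
\end{lemma}
\begin{proof}
Direct differentiation gives
\[\frac{\partial\log g}{\partial\log y_i}=\frac{y_i}{PQ}\Big(1-\eta^2-\eta\sum_{j\ne i}y_j-\sum_{j\ne i}y_j^2-\sum_{\substack{j<l\\ j,l\ne i}}y_jy_l\Big)\,.\]
Summing absolute values and using $2e_2\le e_1^2$, we get, for arguments in $(0,u/\eta]$,
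\[\sum_i\Big|\frac{\partial\log g}{\partial\log y_i}\Big|\le\frac{e_1+2\eta e_2+e_1e_2}{PQ}\le\frac{e_1}{Q}\le1-\frac{\eta^2}{\eta^2+ku}\,.\]
Let $k_v$ be the number of children of $v$. At depth $r-1$, the logarithm of the value at $v$ ranges over an interval of length $O(\log(2+k_v))$. By the mean value theorem, the range at the root has length at most the maximum, over paths $v_0,\ldots,v_{r-1}$ from the root, of
\[O(\log(2+k_{v_{r-1}}))\prod_{i<r-1}\Big(1-\frac{\eta^2}{\eta^2+k_{v_i}u}\Big)\,.\]
The sum of $\exp(\sum_ik_{v_i})$ over these paths has expectation $e^{O(r)}$. So almost surely, for large $r$, all of them have $\sum_ik_{v_i}=O(r)$. Half of the $k_{v_i}$ are then bounded, and the last display tends to $0$. The ranges are nested as $r$ grows, so they shrink to a point. The limit solves~\eqref{eq-rde}. Any solution is supported on $[0,u/\eta]$, and using it independently at depth $r$ reproduces it at the root. This proves uniqueness.
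\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-count}}}]
Let $\langle\cdot\rangle$ be the average over $F$ with the weights in $Z_G$. Let $X_v$ equal $u\eta$, $u/\eta$ or $0$ according as $v$ has degree $0$, $1$ or $2$ in $F$. Adding an edge $vv'$ multiplies $Z_G$ by
\[1+\langle X_vX_{v'}\rangle/u\,,\]
and adding a new vertex joined to $v_1,\ldots,v_k$ multiplies it by
\[1+\eta\sum_i\langle X_{v_i}\rangle+\sum_{i<j}\langle X_{v_i}X_{v_j}\rangle\,.\]
Suppose that the balls of radius $r$ around some vertices are disjoint trees, and condition on the edges of $F$ outside these trees. The variables $X_v$ at the roots become independent. Their means are given by the recursion of Lemma~\ref{lem-tree}, with values in $\{u\eta,u/\eta,0\}$ at depth $r$. Balls around boundedly many random vertices of $G$ converge to independent Galton--Watson trees. Hence the two multipliers converge in distribution to $1+y_1y_2/u$ and to $1+\eta e_1+e_2$ with the given $k$.

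We use the comparison of Aizenman, Sims and Starr~\cite{ASS}. Starting from $\cG(n,\frac d{n+1})$, we obtain $\cG(n+1,\frac d{n+1})$ by adding a vertex of asymptotically Poisson$(d)$ degree. We obtain $\cG(n,\frac dn)$ by adding an asymptotically Poisson$(d/2)$ number of edges. Each edge changes $\log Z$ by at most $\log(1+u/\eta^2)$, so we may take expectations and get $\E\log Z_{n+1}-\E\log Z_n\to\Phi_d(u,\eta)$. By the same bound and the Efron--Stein inequality, $\log Z_n$ has variance $O(n)$.
\end{proof}

It follows that $\Phi_d$ is nondecreasing in $d,u,\eta$ and convex in $\log u$, that $0\le\Phi_d\le\frac d2\log(1+u)$, and that $f\le1$. For a fixed pair $e$ let $J=Z_{G+e}/Z_{G-e}-1$, which is bounded and tends in distribution to $y_1y_2/u$. The derivatives of $\E\log Z_G$ in $\log u$ and in $d$ are $\binom n2\frac dn\E\frac J{1+J}$ and $\binom n2\frac1n\E\log(1+J)$. Integrating and letting $n\to\infty$ gives
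\begin{equation}\label{eq-deriv}
\frac{\partial\Phi_d}{\partial\log u}=\frac d2\,\E\frac{y_1y_2}{u+y_1y_2}\,,\qquad
\Phi_d-\Phi_{d_0}=\frac12\int_{d_0}^d\E_x\log\Big(1+\frac{y_1y_2}u\Big)dx\,,
\end{equation}
where $\E_x$ refers to the solution of~\eqref{eq-rde} with parameter $x$. To make room for sprinkling we must lower $d$, and the next lemma bounds the cost.

\begin{lemma}\label{lem-tail}
Let $\eta=e^{-L}$. As $L\to\infty$ we have $\E\log(1+y_1y_2/u)=o(L)$, uniformly for $d$ and $u$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
Since $y\le ue^L$, it suffices to show that $\P(y>e^{\gamma L})\to0$ for each $\gamma>0$. Suppose that this probability stays above some $\beta>0$ along a sequence. By the pigeonhole principle there are $T\in[e^{\gamma L/2},e^{\gamma L}]$ and $M\to\infty$ with $\P(T/M\le y\le TM)\to0$. Call a value \emph{big} if it exceeds $T$. Let $\hat y_i=g((y_j)_{j\ne i})$ and
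\[m_i=\frac{y_i\hat y_i}{u+y_i\hat y_i}=\frac{y_i(Q-y_i)}P\,,\qquad
X=\sum_{i\le k}m_i\big(\one\{y_i\text{ big}\}-\one\{\hat y_i\text{ big}\}\big)\,.\]
Note that $\sum_im_i=(\eta e_1+2e_2)/P\le2$. As $k$ is Poisson, \eqref{eq-rde} gives $\E\sum_ih(y_i,\hat y_i)=d\,\E h(y_1,y_2)$ for every bounded $h$. By antisymmetry, $\E X=0$.

With probability $1-o(1)$ we have $k\le\sqrt M$ and no $y_i$ lies in $[T/M,TM]$. Assume this. If no $y_i$ is big, then no $\hat y_i$ is big and $X=0$. If only $y_1$ is big, then $\hat y_1$ is not big. Writing $e_1',e_2'$ for the sums without $y_1$, we get
\[X\ge m_1-\sum_{i>1}m_i\ge-\frac{\eta e_1'+2e_2'}{P}\ge-\frac{e_1'}{y_1}=-o(1)\,.\]
If at least two $y_i$ are big, then products of two big values make up a $1-o(1)$ fraction of $P$. The $m_i$ with $y_i$ big then sum to $2-o(1)$, so again $X\ge-o(1)$. If at least three are big, then moreover every $\hat y_i$ is $o(1)$, and $X\ge2-o(1)$. Thus $\E X\ge2\beta^3\P(k=3)-o(1)$, a contradiction.
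\end{proof}

\begin{lemma}\label{lem-many}
For $c>1$ and $0<\alpha<f(c)$ there are $\delta>0$ and $C\ge2$ such that the following holds for every $A>0$ and all sufficiently large $L$. If $d_0=2c-A/L$, then w.h.p.\ $\cG(n,d_0/n)$ has at least $e^{(\alpha\log2+\delta)n}$ edge sets $F$ of maximum degree at most $2$ with $|F|=(\alpha+o(1))n$ and $v_1(F)\le Cn/L$.
\end{lemma}
\begin{proof}
Let $d=2c$, and fix $u_1\in(1/d,1/2)$ and $u'\in(1,du_1)$. Keep each edge of $G\sim\cG(n,d/n)$ with probability $u_1/u'$ to obtain $G'$. Then $Z_G(u_1,\eta)=\E[Z_{G'}(u',\eta)\mid G]$. As $G'$ is supercritical, w.h.p.\ it has a path of linear length~\cite{AKS}. Hence $\Phi_d(u_1,\eta)\ge\kappa$ for some $\kappa>0$ independent of $\eta$.

Put $h(u)=\Phi_d(u,\eta)-\alpha\log(2u)$. For $u\le u_1$ we have $h\ge\alpha\log\frac1{2u_1}$, and for $u_1\le u\le\frac12$ we have $h\ge\kappa$. For $u>\frac12$, the definition of $f$ gives $h\ge(1-\alpha/f(c))\kappa$. So $h\ge3\delta$ everywhere, for some $\delta\in(0,\frac12)$ independent of $\eta$. Also $h(\frac12)\le c$, while $h(u)\ge\alpha\log\frac1{2u}$ and $h(u)\ge(f(c)-\alpha)\log(2u)$. Thus there are $u_-<\frac12<u_+$, independent of $\eta$, with $h(u_\pm)\ge h(\frac12)+1$.

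Take $\eta=e^{-L}$. By~\eqref{eq-deriv} and Lemma~\ref{lem-tail}, replacing $d$ by $d_0$ changes $h$ on $[u_-,u_+]$ by at most $\delta$ once $L$ is large. The new function has an interior minimum $u$, at which
\[\frac{\partial\Phi_{d_0}}{\partial\log u}=\alpha\,,\qquad\Phi_{d_0}(u,\eta)-\alpha\log u\ge\alpha\log2+2\delta\,.\]
Applying Theorem~\ref{thm-count} at values slightly above and below $u$ shows that w.h.p.\ all but a $o(1)$ fraction of $Z(u,\eta)$ comes from sets with $|F|=(\alpha+o(1))n$. Sets with $v_1(F)>Cn/L$ contribute w.h.p.\ at most $(1+u_+)^{2cn}e^{-Cn}$, which is $o(1)$ for a suitable $C$. Each remaining set has weight at most $u^{|F|}$, and the bound follows.
\end{proof}

\subsection{A spread long path}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-spread}}}]
Take $\delta$ and $C$ from Lemma~\ref{lem-many}. We choose a small $\gamma$, and then large $B,Q,A,L$ in this order. It suffices to find paths with $(\alpha-9\gamma)n$ vertices. Set
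\[d_0=2c-\frac AL\,,\quad d_1=2c-\frac A{2L}\,,\quad k=\Big\lfloor\frac{\gamma L}C\Big\rfloor\,,\quad w=\lfloor\gamma k\rfloor\,,\quad k'=k+2w+1\,.\]
Fix $G_0$ and $R$ such that Lemma~\ref{lem-many} holds, $|R|=o(n)$, and $G_0$ has at most $2cn$ edges and $o(n)$ vertices on cycles of length at most $L$. Let $N$ be the largest multiple of $Q$ with $Nk'\le(\alpha-3\gamma)n$.

After deleting $R$, each $F$ from Lemma~\ref{lem-many} has at most $Cn/L+o(n)$ nontrivial components. We can therefore cut from it $N$ disjoint paths with $k'$ vertices each, called \emph{pieces}. The middle $k$ edges of a piece form its \emph{core}, and the first vertex of the core is its \emph{anchor}. The cores omit at most $7\gamma n$ edges of $F$, so each system of cores comes from at most $e^{\delta n/8}$ sets $F$. There are at most $\binom nN\le e^{\delta n/8}$ possible sets of anchors. Hence there is a family $\cA$ of at least $e^{(\alpha\log2+3\delta/4)n}$ systems with the same anchors $v_1,\ldots,v_N$. We view each system as a sequence whose $i$th term is the core at $v_i$.

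We next pass to a subfamily in which, for some integers $h_i\ge0$, every initial segment of length $i-1$ has at least $e^{h_i}$ extensions by one term. Sort the segments of length $N-1$ by the integer part $h$ of the logarithm of their number of extensions. Some value $h_N$ accounts for at least $|\cA|/(2(h_N+1)^2)$ sequences, and thus for at least $|\cA|e^{-h_N-2}(h_N+1)^{-2}$ segments. Keep these segments and continue by induction. This gives
\[\sum_i\big(h_i+2+2\log(h_i+1)\big)\ge\log|\cA|\,.\]
Since $\sum_ih_i\le\log|\cA|\le2cn$, Jensen's inequality shows that $\sum_ih_i\ge\log|\cA|-\delta n/8$ for large $L$. Choose a random system by extending uniformly, one term at a time. For every $I\subset[N]$,
\begin{equation}\label{eq-cores}
\P(\text{the cores at }v_i,\ i\in I,\text{ take prescribed values})\le\exp\Big(-\sum_{i\in I}h_i\Big)\,.
\end{equation}

This inequality survives if we lower the $h_i$. The cores with $h_i>Bk$ have at most $2cn/B$ edges in total, so they take at most $e^{\delta n/8}$ values. By~\eqref{eq-cores} their $h_i$ sum to at most $\delta n/8$, and we reset them to $0$. Now sort the indices by $h_i$, split them into $Q$ equal consecutive classes, and lower each $h_i$ to the minimum of its class. This costs at most $BkN/Q\le\delta n/4$. The average $\bar h$ of the resulting $h_i$ satisfies $\bar h\ge k'(\log2+\delta/4)$.

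For each system fix one set of pieces from which it came. Form an auxiliary digraph on $[N]$, with an arc $ij$ when the class of $j$ follows that of $i$ cyclically and $G_1$ joins one of the last $w$ vertices of piece $i$ to one of the first $w$ vertices of piece $j$. Let $\kappa=\lceil\gamma N/Q\rceil$. The probability that there is no arc from some $\kappa$-set in one class to some $\kappa$-set in the next is at most
\[4^N\exp\Big(-\frac{A\kappa^2w^2}{2Ln}\Big)=o(1)\]
for large $A$. Indeed, $N=O(n/L)$ and $\kappa w=\Omega(n)$, with constants independent of $A$ and $L$.

If there are no such sets, we use depth first search as in~\cite{BKS}. Stop when some class first contains $\kappa$ finished vertices. The next class has at most $\kappa$ finished and fewer than $\kappa$ unvisited vertices, so at least $N/Q-2\kappa$ of its vertices are on the stack. The stack is a directed path, which therefore has at least $(1-3\gamma)N$ vertices. It yields a path $\Lambda$ in $(G_0\cup G_1)-R$ through the corresponding cores, with at least $(\alpha-9\gamma)n$ vertices. Every anchor on $\Lambda$ is followed by its whole core, consecutive anchors are at distance at most $k'$, and the classes are visited cyclically.

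By Markov's inequality, w.h.p.\ $G_1$ is such that this succeeds for the random system with probability at least $\frac12$. Condition on success. A subpath $P$ of a possible $\Lambda$ contains at least $e(P)/k'-2$ consecutive whole cores, and their $h_i$ sum to at least $e(P)(\log2+\delta/4)-O(1)$. The event $P\subset\Lambda$ prescribes all these cores. Now~\eqref{eq-cores} gives~\eqref{eq-spread}, with a smaller $\delta$ and a large $K_0$.
\end{proof}

\subsection{Weaving with few defects}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-weave}}}]
Put
\[K=\lfloor(\log n)^{0.9}\rfloor\,,\quad w=\lfloor\gamma K\rfloor\,,\quad M=\Big\lfloor\frac{\alpha'n}K\Big\rfloor\,,\quad N=\Big\lfloor\frac{m-n^{2/3}}{K-w+1}\Big\rfloor\,,\quad\Gamma=K^22^K\,,\]
where the constant $\gamma>0$ is so small that $M\ge(1+\gamma)N$ and $\Gamma\le(2+\delta)^{K-2w}$. Note that $\Gamma=n^{o(1)}$.

Cut $M$ disjoint segments with $K$ vertices from the random path $\Lambda$. From each end of each segment, trim an independent uniform number of vertices in $\{0,\ldots,w-1\}$. Call the results \emph{pieces}, and call the word that a piece reads its \emph{type}. For fixed $\Lambda$, the types are i.i.d.\ over the trimming and the orientation, with a law $q$ whose atoms have mass at least $2^{-K}w^{-2}$.

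Extend $\sigma$ to an infinite random word. Divide its first positions into $N$ consecutive \emph{slots}, whose independent lengths are distributed as the number of vertices of a piece. The words inside the slots are also i.i.d.\ with law $q$. W.h.p.\ the slots have total length between $m-2n^{2/3}$ and $m$, and each type $\tau$ occurs in $N_\tau=(1+o(1))Nq(\tau)$ slots. In particular $N_\tau\ge N/(\Gamma-1)$. Fix such counts. The arrangement of the types among the slots remains uniformly random.

Discard the at most $\sqrt n$ pieces that meet a cycle of length at most $2K$. By Chernoff's and Markov's inequalities, w.h.p.\ $\vec G$ is such that, with probability at least $\frac12$ over $\Lambda$ and the trimming, at least $N_\tau$ pieces of each type $\tau$ remain. Fix such a $\vec G$, condition on this event, and let $\cX$ consist of the first $N_\tau$ remaining pieces of each type. Place $\cX$ into the slots by a uniform type-preserving bijection. Let $S\subset\Omega$ consist of the $N$ connectors from the last vertex of each piece to the first vertex of the cyclically next piece, each signed by the letter of $\sigma$ following the slot.

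Let $S'$, built from $\Lambda'$ and $\cX'$, be a second sample that is independent given the slots and $\sigma$. Let $p=\epsilon/(2n)$. We claim that for some constant $C$ and all $1\le t\le N$,
\begin{equation}\label{eq-overlap}
p^{-t}\,\E\binom{|S\cap S'|}t\le\Big(\frac{CN^2}{t^2K}\Big)^t\,,
\end{equation}
where the expectation includes the arrangement of the types.

Given $\cX$ and $\cX'$, the placement of $\cX$ is a uniformly random ordering. Its successor map $\theta$ is thus a uniform cyclic permutation of $\cX$. The map $\varphi:\cX'\to\cX$ that pairs pieces in the same slot is a uniform type-preserving bijection, independent of $\theta$.

Consider $t$ common connectors. They leave a $t$-set $U\subset\cX$ and enter $V=\theta U$. Each $P\in U$ has the same last vertex as some $a(P)\in\cX'$, and each $P\in V$ has the same first vertex as some $b(P)\in\cX'$. The successor map of $\cX'$ is $\varphi^{-1}\theta\varphi$, so
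\begin{equation}\label{eq-conj}
\theta U=V\,,\qquad\theta(\varphi a(P))=\varphi b(\theta P)\quad\text{for all }P\in U\,.
\end{equation}
Fix $\cX,\cX',U,V$ such that $a$ and $b$ are defined, and for now fix $\varphi$. The arcs $P\to\varphi a(P)$, for $P\in U$, form a disjoint union of $j$ paths and $z_a$ cycles on $t+j$ vertices. Define $z_b$ in the same way from $V$ and $b$. By~\eqref{eq-conj}, $\theta$ maps the first digraph isomorphically onto the second, so $z_a=z_b$. There are at most $N^{j+z_a}$ such isomorphisms, and $\theta$ extends each with probability at most $(3/N)^{t+j}$. Hence
\begin{equation}\label{eq-theta}
\P_\theta(\text{\eqref{eq-conj} holds})\le9^tN^{-t}N^{(z_a+z_b)/2}\,.
\end{equation}

\begin{lemma}\label{lem-twins}
If $g$ is the number of $P\in U\cap V$ with $a(P)=b(P)$, then $\E_\varphi N^{(z_a+z_b)/2}\le(2e)^{2t}\Gamma^g$.
\end{lemma}
\begin{proof}
Only the values of $\varphi$ on $a(U)\cup b(V)$ matter, and this set has at most $2t$ elements. Since $N_\tau(N_\tau-1)\cdots(N_\tau-i+1)\ge(N_\tau/e)^i$, at the cost of a factor $e^{2t}$ we may sum over type-preserving injections, giving weight $1/N_\tau$ to each choice of an image of type $\tau$. We choose the images one at a time and add the corresponding arcs to the two digraphs. At each step the weights total at most $1$, and each is at most $(\Gamma-1)/N$.

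For an unprocessed $y\in a(U)$, the vertex $a^{-1}(y)$ ends a possibly trivial path in the first digraph. Let $A(y)$ be the start of that path. Define $B(y)$ likewise for $y\in b(V)$. The maps $A$ and $B$ are injective. Call an unprocessed $y$ a \emph{twin} if $A(y)$ and $B(y)$ are both defined and equal. Initially there are $g$ twins. We track
\[\Pi=N^{(z_a+z_b)/2}\,\Gamma^{\#\text{twins}}\,,\]
where $z_a,z_b$ count the cycles closed so far.

Setting $\varphi(y)=x$ closes a cycle in the first digraph exactly when $x=A(y)$, and in the second exactly when $x=B(y)$. If $y\in a(U)$ and $x=A(y_1)$ for another unprocessed $y_1$, then $A(y_1)$ is replaced by $A(y)$. The same holds for $B$, and there are no other changes. An element for which both values change was already a twin. A new twin $y_1$ therefore requires either $B(y_1)=A(y)$ and $x=A(y_1)$, or the symmetric condition. So at most two values of $x$ create twins, and none does if $y$ is itself a twin.

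If $y$ is not a twin, at most four values of $x$ increase $\Pi$, each by a factor of at most $N^{1/2}\Gamma^2$. The step multiplies the weighted sum of $\Pi$ by at most $1+4\Gamma^3N^{-1/2}\le2$. If $y$ is a twin, it ceases to be counted, and one value of $x$ closes two cycles. The factor is then at most $\Gamma^{-1}\big(1+N\cdot\frac{\Gamma-1}N\big)=1$. No twins remain at the end.
\end{proof}

We now average over $\cX'$, removing the conditioning at the cost of a factor $2$. Given $\Lambda'$, the existence of $a$ and $b$ prescribes $2t$ distinct trimming variables, so it has probability at most $w^{-2t}$. A piece of $\cX$ meets no cycle of length at most $2K$, so it is the only path with fewer than $K$ edges between its ends. Hence $g\le g'=|\{P\in U:P\subset\Lambda'\}|$. By~\eqref{eq-spread},
\[\E\,\Gamma^{g'}\le\sum_{I\subset U}\Gamma^{|I|}(2+\delta)^{-(K-2w)|I|}\le2^t\,.\]
Summing~\eqref{eq-theta} over $U$ and $V$, we bound the left side of~\eqref{eq-overlap} by $\binom Nt^2\big(O(1)/(w^2Np)\big)^t$. Since $w^2Np=\Theta(K)$, this proves the claim.

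We finish with the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. Let $W$ be an independent $p$-random subset of $\Omega$. Given the slots and $\sigma$, the law of $W\cup S$ has density $\mathcal L(T)=p^{-N}\P(S'\subset T)$ with respect to the law of $W$. Thus $\P(\mathcal L(W\cup S)\le\xi)\le\xi$ for every $\xi>0$. Let $t_0=\lceil2N\sqrt{C/K}\rceil$. The part of $\mathcal L(W\cup S)$ due to sets $S'$ with $|S\cap S'|\ge t_0$ has expectation
\[\E\big[p^{-|S\cap S'|}\one\{|S\cap S'|\ge t_0\}\big]\le\sum_{t\ge t_0}4^{-t}=o(1)\,.\]
Letting $\xi\to0$ slowly, we see that w.h.p.\ some possible $S'\subset W\cup S$ has $|S\cap S'|<t_0$, and hence $|S'\setminus W|<t_0$. Fill the positions outside the slots with arbitrary unused vertices outside $R$. The resulting near-copy has at most $t_0+2n^{2/3}+1=O(n/(\log n)^{1.35})$ defects.
\end{proof}

\subsection{Repairing the defects}\label{sec:repair}

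We need a version of the spread lemma of~\cite{ALWZ,FKNP}. We include a proof, which uses the minimal fragments of Park and Pham~\cite{PP}.

\begin{lemma}\label{lem-frag}
Let $\mu$ be the law of a random set $S\subset\Omega$ with $|S|\le n$ and $\P(J\subset S)\le q^{|J|}$ for all $J$. Let $W$ be the union of $j$ independent $p$-random subsets of $\Omega$, where $p\ge8q$. With probability at least $1-8q/p$, some $S$ in the support of $\mu$ has $|S\setminus W|\le n2^{-j}$.
\end{lemma}
\begin{proof}
Let $\ell_i=\lfloor n2^{-i}\rfloor$ and $\mu_0=\mu$. Suppose that $\mu_i$ is a measure on sets of size at most $\ell_i$ obeying the same bound $q^{|J|}$, and let $W'$ be the next $p$-random set. For $S$ in its support, let $T(S)$ be a smallest set of the form $S'\setminus W'$, where $S'\subset S\cup W'$ is in the support. Let $\mu_{i+1}$ be the image under $T$ of the part of $\mu_i$ on which $|T(S)|\le\ell_{i+1}$. Since $T(S)\subset S$, the bound is inherited. If $\mu_j\ne0$, the conclusion holds.

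To bound the expected mass with $|T(S)|=t$, put $U=W'\cup T(S)$. For each $U$ that contains a member of the support, fix such a member $S_U$. Minimality gives $T(S)\subset S_U$, so $U$ leaves at most $\binom{\ell_i}t$ choices for $T=T(S)$. Moreover, $\P(W'=U\setminus T)\le p^{-t}\P(W'=U)$, and the sets containing $T$ have mass at most $q^t$. The expected mass is therefore at most $\binom{\ell_i}t(q/p)^t$. Summing over $t>\ell_{i+1}$ bounds the expected loss by $(4q/p)^{\ell_{i+1}+1}$. Nothing is lost when $\ell_i=0$, so the total expected loss is at most $\sum_{l\ge1}(4q/p)^l\le8q/p$.
\end{proof}

In the rest of this subsection, $r,s,w$ are as in Theorem~\ref{thm-repair}.

\begin{lemma}\label{lem-fans}
There is $\beta=\beta(d_0)>0$ such that w.h.p.\ the following holds for every $\tau\in\{+,-\}^{2r}$. There is a set $V_\tau$ of at least $\beta n$ vertices $z$, each with $|B_{2r}(z)|\le s$ and with two $w$-element sets $I_\tau(z)$ and $O_\tau(z)$, such that:
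\begin{enumerate}
\item[(a)] for all $x\in I_\tau(z)$ and $y\in O_\tau(z)$, some path of $\vec G_0$ from $x$ to $y$ inside $B_r(z)$ reads $\tau$;
\item[(b)] each vertex lies in at most $w^{6/5}$ of the sets $I_\tau(z)$, and in at most $w^{6/5}$ of the sets $O_\tau(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $\tau$ into halves $\tau',\tau''$. With probability bounded away from $0$, a given vertex $z$ has degree $2$, and its two edges are oriented as the middle letters of $\tau$ require. Its neighborhood can be coupled with a Galton--Watson tree with error $n^{-1+o(1)}$. In the two branches, the paths that follow $\tau'$ backward and $\tau''$ forward form independent Poisson$(d_0/2)$ branching processes. By the Paley--Zygmund inequality, with probability bounded away from $0$ both reach at least $2w$ vertices at distance $r$ from $z$.

Let $X$ be the number of paths reading $\tau'$ that start at a given vertex, and call that vertex \emph{heavy} if $X>w^{6/5}$. Summing over pairs of paths gives $\E X^2=O((d_0/2)^{2r})$. By symmetry, the expected number of paths reading $\tau'$ from a heavy vertex to $z$ is
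\[\E\big[X\one\{X>w^{6/5}\}\big]=O(r^2w^{4/5})=o(w)\,.\]
The same holds for the last vertices of paths reading $\tau''$, with heaviness defined accordingly. Also $\E|B_{2r}(z)|=o(s)$. So with probability at least some $2\beta>0$, uniformly in $\tau$, we have $|B_{2r}(z)|\le s$ and each branch reaches $w$ vertices that are not heavy. Take these as $I_\tau(z)$ and $O_\tau(z)$. Then (a) and (b) hold.

This event depends only on the ball of radius $2r$ around $z$, and its indicators at two distinct vertices have covariance at most $n^{-1+o(1)}$. Chebyshev's inequality and a union bound over the $4^r=n^{o(1)}$ words complete the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-repair}}}]
Fix $\vec G_0$ as in Lemma~\ref{lem-fans}, and delete the $o(n)$ vertices of $B_r(R')$ from each $V_\tau$. Put
\[\rho=s^{-2}\,,\qquad t=\frac n{s^3\log n}\,,\qquad\ell=\lceil w\log n\rceil\,.\]
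Since $w\le s^{1/3}$, we have $t\ell=o(\rho n)$. Call a point of $Y$ \emph{isolated} if no other point of $Y$ is within distance $2r$. The expected number of non-isolated $z\in Y$ with $|B_{2r}(z)|\le s$ is at most $\rho^2sn=o(\rho n)$. Hence w.h.p.\ every $V_\tau$ contains at least $\beta\rho n/2$ isolated points of $Y$. With probability at least $\frac13$, this holds and the near-copy in the hypothesis exists. For each such $Y$ fix a near-copy $x_Y$.

Divide $\mathbb Z_m$ into \emph{blocks}, each made of $\ell$ \emph{cells} of $2r+1$ consecutive positions, and one remainder shorter than a block. As $t\ell r=o(n)$, we can rotate the division so that no defect of $x_Y$ touches the remainder or the two blocks next to it. A \emph{gap} is a maximal run of blocks touched by defects. Its \emph{terminals} are the images under $x_Y$ of the last positions of the $w$ cells preceding it, and of the first positions of the $w$ cells following it. Call a cell \emph{active} if it lies in a gap or within $w$ cells of one. There are $O(t\ell)$ active cells.

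The rotation, the gaps and the lists of terminals take at most $\exp(O(tw\log n))=e^{o(\rho n)}$ values. So they are constant on some event $\cY$ with $\P(\cY)\ge e^{-o(\rho n)}$. Let $Y_0$ be a maximal set with $\P(Y_0\subset Y\mid\cY)\ge(e\rho)^{|Y_0|}$. This probability is at most $\rho^{|Y_0|}/\P(\cY)$, so $|Y_0|=o(\rho n)$. From now on we condition on $\cY$ and on $Y_0\subset Y$. By maximality, $\P(T\subset Y)\le(e\rho)^{|T|}$ for every $T$ disjoint from $Y_0$.

Assign distinct \emph{roots} to the active cells, one at a time. A cell whose word is $\tau$ receives a uniform unused isolated point of $Y$ in $V_\tau\setminus Y_0$. There are always at least $\beta\rho n/4$ choices. Hence, with $C=4e/\beta$,
\begin{equation}\label{eq-roots}
\P(j\text{ given cells have prescribed roots})\le(C/n)^j\,.
\end{equation}
The balls of radius $r$ around the roots are pairwise disjoint, and they avoid $R'$ and the image of $x_Y$.

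Next make the following independent uniform choices. For each active cell, with word $\tau$ and root $z$, choose an \emph{entry} in $I_\tau(z)$ and an \emph{exit} in $O_\tau(z)$. Extend each gap on each side by a number of cells in $\{0,\ldots,w-1\}$. On each cell of an extended gap, replace $x_Y$ by a path from the entry to the exit reading the cell's word. Let $S$ be the set of connectors, signed by $\sigma$, needed at the boundaries of the replaced cells. In each extended gap they lead from a terminal to an entry, then from exits to entries, and finally from an exit to a terminal. The new near-copy avoids $R'$, and its defects all correspond to connectors of $S$. We claim that for some constant $C'$ and every $J\subset\Omega$,
\begin{equation}\label{eq-Sspread}
\P(J\subset S)\le(C'w^{-4/5}/n)^{|J|}\,.
\end{equation}

Say that the roots \emph{fit} $J$ if $J\subset S$ for some outcome of the later choices. Given such roots, each tail and each head of $J$ prescribes a different entry, exit or extension length. The conditional probability that $J\subset S$ is thus at most $w^{-2|J|}$.

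It remains to bound the probability of a fit. If the roots fit $J$, its connectors lie at well-defined cell boundaries and split into maximal runs of consecutive boundaries. Choose a \emph{base} in each run: the connector leaving a terminal if there is one, otherwise the connector entering a terminal if there is one, and otherwise the first connector. There are at most $2^{|J|}$ possible sets of bases. We enumerate the cells met by $J$ and their roots, run by run, and apply~\eqref{eq-roots}.

A base of the first two kinds determines its own position. For a base of the third kind, there are at most $\rho n$ choices for the cell containing its tail, and by Lemma~\ref{lem-fans}(b) at most $w^{6/5}$ choices for that cell's root. This contributes a factor $\rho nw^{6/5}C/n\le1$. From the base we move along the run, backward if the base is of the second kind. Each connector that does not lead to a terminal leads to a new cell, whose root has at most $w^{6/5}$ choices. The ball of this root contains at most one tail and one head of $J$. So the root determines whether the run continues, and with which connector.

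Every connector therefore contributes a factor $Cw^{6/5}/n$, except the last connector of a run that joins two terminals. Such a run has more than $\ell$ connectors. As $n^{1/\ell}\le e$, the probability of a fit is at most
\[2^{|J|}\sum_{0\le j\le|J|/\ell}(Cw^{6/5}/n)^{|J|-j}\le(C'w^{6/5}/n)^{|J|}\,,\]
which proves~\eqref{eq-Sspread}. Finally, apply Lemma~\ref{lem-frag} with $j=\lceil\sqrt w\rceil$ and $p=\epsilon/(2jn)$. Here $q/p=O(w^{-3/10})=o(1)$. So w.h.p.\ the sprinkled digraph supplies all but at most $n2^{-\sqrt w}$ connectors of some possible $S$.
\end{proof}

\subsection{The two ends of the range}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-2}(i)}}]
We make rigorous an expansion of the kind used for short circuits in~\cite{MS}. Let $d=2(1+\epsilon)$ and $u=(1+\tau)/d$, where $0<\tau\le4\epsilon$, and suppose that $\eta\le\tau^3$. Write $\theta=\E y$, and let $P,Q$ be as in Section~\ref{sec:count}. Implied constants are absolute.

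We have $\E y^j\le u^j\E Q^j$. For $j\ge2$, the expansion of $\E Q^j$ consists of $d\,\E y^j$ and terms involving lower moments, and $u^jd<\frac23$. By induction, $\E y^j$ and $\E Q^j$ are $O((\theta+\eta)^j)$ for $j\le5$. Taking expectations in~\eqref{eq-rde} gives
\begin{equation}\label{eq-mean}
\tau\theta+u\eta=u\,\E\big[Q(P-1)/P\big]\,.
\end{equation}
Since $P-1\le Q^2$, the right side is $O((\theta+\eta)^3)$, and so $\theta=\Omega(\sqrt\tau)$. By the Paley--Zygmund inequality, two of $y_1,\ldots,y_k$ exceed $\theta/2$ with probability bounded away from $0$. The right side is thus also $\Omega(\theta\min\{\theta^2,1\})$. Hence $\theta^2=\Theta(\tau)$ and $\eta=O(\theta^6)$. Expanding~\eqref{eq-rde} and~\eqref{eq-mean},
\begin{align*}
\E y^2&=u^2(d\,\E y^2+d^2\theta^2)+O(\theta^4)\,,\\
\tau\theta&=u\,\E[e_1e_2]+O(\theta^5)=u\big(\tfrac12d^3\theta^3+d^2\theta\,\E y^2\big)+O(\theta^5)\,.
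\end{align*}
As $d=2+O(\epsilon)$ and $u=\frac12+O(\epsilon)$, we get $\E y^2=(2+O(\epsilon))\theta^2$ and $\tau=(6+O(\epsilon))\theta^2$. By~\eqref{eq-deriv},
\[\frac{\partial\Phi_d}{\partial\log u}=\frac{d\theta^2}{2u}+O(\theta^4)=(1+O(\epsilon))\frac\tau3\,.\]
This derivative is nondecreasing in $u$, so for $u\le1/d$ it tends to $0$ with $\eta$. Let $\Psi(u)=\lim_{\eta\downarrow0}\Phi_d(u,\eta)$. Integrating, and using $\Phi_d\le du/2$ near $u=0$, we obtain $\Psi(u)=(1+O(\epsilon))\tau^2/6$. Therefore
\[\frac{\Psi(u)}{\log(2u)}=(1+O(\epsilon))\frac{\tau^2}{6(\tau-\epsilon)}\qquad\text{for }\epsilon<\tau\le4\epsilon\,.\]
The last fraction has minimum $2\epsilon/3$, attained at $\tau=2\epsilon$, and equals $8\epsilon/9$ at $\tau=4\epsilon$. Since $\Psi$ is convex in $\log u$, the set where $\Psi(u)\le\frac34\epsilon\log(2u)$ is an interval. It contains $\tau=2\epsilon$ but not $\tau=4\epsilon$, so larger values of $\tau$ do not affect the infimum.
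\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm-2}(ii)}}]
Let $G$ be the underlying graph of $D\sim\cD(n,c/n)$, and let $\ell$ be the length of a longest cycle in $G$. Theorem~\ref{thm-1} gives $\ell\ge(f(c)-o(1))n$ w.h.p. For the converse it suffices to show that w.h.p.\ $G$ has at least $2^n$ two-regular subgraphs with $\ell$ edges. Indeed, then $Z_G(u,\eta)\ge(2u)^\ell$, and Theorem~\ref{thm-count} gives $\ell\le(f(c)+o(1))n$.

Let $\beta=10^{-3}$, and let $e(A,B)$ count arcs from $A$ to $B$. For large $c$, w.h.p.\ $\ell\ge0.99n$ by~\cite{Frieze}, and each vertex lies in at most one $2$-cycle of $D$. Chernoff's inequality and union bounds also give w.h.p.
\begin{enumerate}
\item[(a)] $e(A,B)\ge c|A||B|/(2n)$ whenever $|A|,|B|\ge\beta n$;
\item[(b)] $e(A,B),e(B,A)\le c|A|/10$ whenever $|B|\le|A|\le\beta n$.
\end{enumerate}
Let $U$ be the vertex set of a longest cycle, with successor map $\pi$. Delete from $D$ all arcs that lie along this cycle or in $2$-cycles. Each vertex loses at most three arcs in each direction. Define a digraph $H$ on $U$ by taking $ij$ to be an arc when the arc from $i$ to $\pi(j)$ remains.

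Repeatedly remove from $H$ a vertex whose in-degree or out-degree is below $c/5$. If $2\lceil\beta n\rceil$ vertices were removed, then half of them would each have fewer than $c/5$ arcs, all counted in the same direction, to the remaining $0.98n$ or more vertices. This contradicts (a). So we reach a set $U'$ with $|U'|\ge0.98n$ on which all in-degrees and out-degrees are at least $c/5$.

Let $r=\lfloor c/10\rfloor$. By Ore's criterion for bipartite factors (see~\cite{LP}), $H[U']$ has an $r$-regular spanning subdigraph provided that $e_H(A,B)\ge r(|A|+|B|-|U'|)$ for all $A,B\subset U'$. By symmetry assume that $|A|\le|B|$ and that the right side is positive. It is then at most $r|A|$, and we have $|B|\ge0.49n$ and $|U'\setminus B|<|A|$. If $|A|\ge\beta n$, then (a) gives $e_H(A,B)\ge(0.245c-3)|A|\ge r|A|$. Otherwise (b) gives $e_H(A,B)\ge c|A|/5-c|A|/10\ge r|A|$.

By the Egorychev--Falikman theorem (see~\cite{LP}), at least $(r/e)^{|U'|}\ge2^n$ permutations $\psi$ of $U'$ follow arcs of $H$. Extend each by the identity to $U$. The edges $\{i,\pi\psi(i)\}$ form a two-regular subgraph of $G$ on $U$, and distinct $\psi$ give distinct subgraphs, because each edge is available in only one direction. The estimate for $1-f(c)$ now follows from Frieze's theorem~\cite{Frieze}, applied to $G$.
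\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that for every $c>1$, a cycle with a typical orientation appears in $\cD(n,c/n)$ up to length $(f(c)+o(1))n$, and that no orientation does better. The same holds for paths. The lower bound follows by deleting an edge, and the upper bound only acquires a factor $\eta^{-2}$.

Our theorem does not give the constant for an individual structured orientation, such as the directed or the antidirected one. For spanning cycles, Montgomery~\cite{Mont} showed that the directed orientation is the last to appear. It would be interesting to know whether it is also the hardest for every constant $c>1$. Does $\cD(n,c/n)$ w.h.p.\ contain all orientations of a cycle asymptotically as long as its longest directed cycle?

Theorem~\ref{thm-2} shows that the behavior changes between small and large $c$. Near $c=1$ the underlying graph has cycles of linear length with a constant bounded away from zero, while $f(c)$ tends to zero. For large $c$ the two constants agree. We do not know whether the change occurs at a single point. Finally, the weaving and repairing stages are not constructive, and it is natural to ask whether lengths close to $f(c)n$ can be reached in polynomial time.

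\end{document}
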